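\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\a{\alpha}
\def\ol{\overline}
\def\dd{\mathrm{d}}
\def\dlog{\mathop{\mathrm{dlog}}}
\def\CH{\mathrm{CH}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\Div{\mathrm{Div}}
\def\Kind{K_3^{\mathrm{ind}}}
\def\tw{\mathbin{\tilde\wedge}}
\def\twt{\tilde\wedge^2}
\def\db{\bar\partial}
\def\Bt{\widetilde B}
\def\pp{\mathfrak{p}}

\begin{document}

\title[Dilogarithms with algebraic and elliptic arguments]{Functional equations of dilogarithms with algebraic and elliptic arguments}
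\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jeu proved that the 5-term and 2-term relations imply all functional equations of the dilogarithms of Bloch--Wigner, Rogers and Coleman with rational functions as arguments. We prove this for algebraic arguments in any number of variables, provided that each argument separately lives on a variety with trivial rational Chow group of zero-cycles, for example a unirational one. No condition is put on the field that the arguments generate together. We also prove it for arguments that are arbitrary translates of even elliptic functions. For unrestricted algebraic arguments we identify the obstruction exactly; it is a $\Q$-vector space. All results hold with arbitrary coefficients and without neglecting torsion.
\end{abstract}

\subjclass[2020]{Primary: 11G55; secondary: 14C15, 14H52, 19D45}

\keywords{Bloch group, dilogarithm, functional equation, 5-term relation, elliptic function, zero-cycle}

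\maketitle

\section{Introduction}

The Bloch--Wigner dilogarithm \cite{Bl} is the function $D:\C\setminus\{0,1\}\to\R$ that vanishes at real arguments and has differential $\log|z|\,\dd\arg(1-z)-\log|1-z|\,\dd\arg(z)$. It satisfies the 2-term and 5-term relations
\begin{equation}\label{basic}
\begin{gathered}
D(x)+D(x^{-1})=0,\\
D(x)-D(y)+D\Bigl(\frac yx\Bigr)+D\Bigl(\frac{1-x}{1-y}\Bigr)-D\Bigl(\frac{1-x^{-1}}{1-y^{-1}}\Bigr)=0.
\end{gathered}
\end{equation}

Let $f_j$ be rational functions on a variety $X$ for which $\sum_j a_jD(f_j)$ is constant. It has long been expected that such an identity is a formal consequence of~\eqref{basic}. For $X=\P^1_\C$ this is due to Wojtkowiak and Zagier (see \cite[\S4]{Woj} and \cite[Proposition~4]{Zag}), and Soud\`eres \cite{Sou} obtained a result in several variables. De Jeu \cite{dJ} settled the case $X=\P^n_k$ for every $n$ and every subfield $k$ of $\C$, with arbitrary coefficients and including torsion. He did the same for the dilogarithms of Rogers and Coleman, and for equations involving complex conjugation. His is the most general result that we know of, and it requires the arguments to lie in one rational function field.

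We remove this requirement in two ways. First, let the $f_j$ be algebraic functions of $t_1,\dots,t_n$. We prove that the equation follows from~\eqref{basic} if each \emph{single} field $k(t_1,\dots,t_n,f_j)$ is rational, or more generally belongs to a variety with trivial rational Chow group of zero-cycles (Theorem~\ref{galois}). For example, the equation may contain any number of square roots that cannot be rationalised simultaneously. Second, we prove it for all equations with arguments $R_j(\wp(x-c_j))$, where $\wp$ is a Weierstrass function and the rational functions $R_j$ and shifts $c_j$ are arbitrary, and for their analogues in several variables (Theorem~\ref{elliptic}). This covers all functions of degree two on an elliptic curve. Both results rest on a computation, for arbitrary $X$, of the group of functional equations modulo consequences of~\eqref{basic} (Theorem~\ref{obstruction}). They apply to all the dilogarithms above, and the equation need only be known on a small open set (Proposition~\ref{analytic}). The statements are collected in Section~\ref{results} and proved in Section~\ref{proofs}.

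As in \cite{dJ}, we differentiate in order to obtain a condition in a wedge product, and then pass to the Bloch group. Theorem~\ref{obstruction} is deduced from theorems of Suslin \cite{SuK2,SuK3}, Levine \cite{Lev} and Merkurjev--Suslin \cite{MS}. For Theorem~\ref{galois} we combine an argument in the style of Bloch and Srinivas \cite{BS} with the representation theory of a finite Galois group. Theorem~\ref{elliptic} needs a different idea, since an elliptic curve has many zero-cycles and the symmetries of the arguments generate an infinite group. Following Bloch \cite{Bl} and Goncharov--Levin \cite{GL} we treat divisors on the curve as elements of a group ring. The equations then correspond to an ideal, which we show is generated by elements that depend on few points. Each generator gives an equation involving only nine points of the curve. Plane cubics with nine marked points form a rational variety, so on the universal such cubic we are back in the case of rational functions.

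We do not prove the expected statement for all $X$ and all arguments. De Jeu suggested that it should follow from the rigidity conjecture for the indecomposable $K_3$ (see \cite[5.4]{SuICM} or \cite[VI.5.3.1]{Wei}). Theorem~\ref{obstruction} shows that it is in fact equivalent to that conjecture in characteristic zero (see Remark~\ref{limits}).

\section{The results}\label{results}

All fields have characteristic zero, and $A$ denotes a torsion-free Abelian group. We use the notation of \cite{dJ}. Thus $F^\flat=F\setminus\{0,1\}$ for a field $F$, and $A[F^\flat]$ consists of the finite sums $\a=\sum_ja_j[f_j]$ with $a_j$ in $A$ and \emph{arguments} $f_j$ in $F^\flat$. The subgroup $R_{5,2}(F)$ of $\Z[F^\flat]$ is generated by the elements
\[
[x]+[x^{-1}],\qquad [x]-[y]+\Bigl[\frac yx\Bigr]+\Bigl[\frac{1-x}{1-y}\Bigr]-\Bigl[\frac{1-x^{-1}}{1-y^{-1}}\Bigr]\qquad(x\ne y\text{ in }F^\flat),
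\]
and $AR_{5,2}(F)=A\otimes R_{5,2}(F)$. The group $\twt F^*$ is the quotient of $F^*\otimes F^*$ by all $(-x)\otimes x$, and
\[
\partial:A[F^\flat]\to A\otimes\twt F^*,\qquad a[f]\mapsto a\otimes(f\tw(1-f)),
\]
vanishes on $AR_{5,2}(F)$.

Let $F=k(X)$ be the function field of a smooth, geometrically irreducible variety over a field $k$. The group $F^*/k^*$ is free, since it embeds in the group of divisors of a smooth projective model. Hence $\twt k^*$ is a direct summand of $\twt F^*$, and we put
\[
Z_A(F/k)=\{\a\text{ in }A[F^\flat]\text{ with }\partial(\a)\text{ in }A\otimes\twt k^*\}.
\]

This is the group of functional equations for each of the dilogarithms. To say so precisely, let $L:\R^\flat\to\R$ be the Rogers dilogarithm \cite{Zag}, and let $D_p:\C_p^\flat\to\C_p$ be Coleman's dilogarithm for any branch $\log_p$ of the logarithm \cite{Col}. We only use that they are locally analytic, with
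\begin{align*}
2\,\dd L(x)&=\log|x|\dlog(1-x)-\log|1-x|\dlog(x),\\
2\,\dd D_p(x)&=\log_p(x)\dlog(1-x)-\log_p(1-x)\dlog(x).
\end{align*}
Given $\a=\sum_ja_j[f_j]$, we shrink $X$ so that all $f_j$ and $1-f_j$ are units, and write $D(\a)=\sum_ja_jD(f_j)$, and likewise for $L$ and $D_p$. Open sets in the next statement are taken in the analytic topology.

\begin{proposition}\label{analytic}
Let $\a$ be in $A[F^\flat]$, and consider one of the functions
\begin{enumerate}
\item $D(\a)$ on $X(\C)$, where $k\subseteq\C$ and $A\subseteq\C$;
\item $L(\a)$ on $X(\R)$, where $k\subseteq\R$, $A\subseteq\C$ and $X(\R)\neq\emptyset$;
\item $D_p(\a)$ on $X(\C_p)$, where $k\subseteq\C_p$ and $A\subseteq\C_p$.
\end{enumerate}
It is constant on some non-empty open set if and only if $\a$ is in $Z_A(F/k)$, and then it is locally constant everywhere.

In case \textup{(1)}, suppose that $k$ is stable under complex conjugation, and that $f\mapsto\ol f$ is an involution of $F$ that extends it and preserves $X$. Assume that the real locus $X(\C)^+$, where $\ol f(P)=\ol{f(P)}$ for all $f$ regular at $P$, is non-empty. Then $D(\a)$ is constant on some non-empty open subset of $X(\C)^+$ if and only if $\a-\ol\a$ is in $Z_A(F/k)$, where $\ol\a=\sum_ja_j[\,\ol{f_j}\,]$.
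\end{proposition}

The last part includes algebraic functions of $z_1,\ol z_1,\dots,z_n,\ol z_n$. From now on we may forget which dilogarithm we started with.

\begin{definition}
An element of $A[F^\flat]$ is \emph{accessible} if it is in $A[k^\flat]+AR_{5,2}(F)$.
\end{definition}

Accessible elements are in $Z_A(F/k)$. If $\a$ is accessible and $P$ in $X(k)$ is a point where its arguments are defined and different from $0$ and $1$, then $\a-\a(P)$ is in $AR_{5,2}(F)$ (see the beginning of Section~\ref{proofs}). The main result of \cite{dJ} is that all functional equations are accessible if $F=k(t_1,\dots,t_n)$. In general we have the following, with $\Kind$ the indecomposable quotient of $K_3$.

\begin{theorem}\label{obstruction}
For all $A$, $k$ and $X$ there is a natural isomorphism
\[
\frac{Z_A(F/k)}{A[k^\flat]+AR_{5,2}(F)}\simeq A\otimes\operatorname{coker}\bigl(\Kind(k)\to\Kind(F)\bigr),
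\]
and these groups are uniquely divisible. If a non-zero multiple of an element $\a$ of $Z_A(F/k)$ becomes accessible over a finite extension $N$ of $F$, with $k$ replaced by its algebraic closure in $N$, then $\a$ itself is accessible.
\end{theorem}

For a finitely generated extension $N$ of $k$, let $k_N$ be the algebraic closure of $k$ in $N$, and $Y$ a smooth projective model of $N$ over $k_N$. We call $N$ \emph{$\CH_0$-trivial} if the degree $\CH_0(Y_\Omega)\otimes\Q\to\Q$ is an isomorphism for every algebraically closed field $\Omega\supseteq k_N$. This holds if $Y$ is geometrically rationally connected, for instance unirational or Fano \cite{Kol}. It also holds for surfaces with $p_g=q=0$ that are not of general type \cite{BKL}. (A proof for those of general type is announced in \cite{OAI}; we do not use it.)

\begin{theorem}\label{galois}
Let $k\subseteq K\subseteq F$ with $F/K$ finite, and let $\a=\sum_ja_j[f_j]$ be in $Z_A(F/k)$. If each of the fields $K(f_j)$ is $\CH_0$-trivial, then $\a$ is accessible.

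More generally, $\a$ is accessible if it is a finite sum of elements $\a_j$ of $A[\ol K{}^\flat]$, where $\a_j$ is invariant under $\Gal(\ol K/K_j)$ for some $\CH_0$-trivial finite extension $K_j$ of $K$.
\end{theorem}

The $\a_j$ need not be functional equations. The case $K=F$ says that all functional equations on a $\CH_0$-trivial variety are accessible, which already contains the result of \cite{dJ}. But $F$ itself can be far from $\CH_0$-trivial.

\begin{example}
For distinct $e_1,\dots,e_m$ in $\C$, the field $\C(t,\sqrt{t-e_1},\dots,\sqrt{t-e_m})$ has genus $1+2^{m-2}(m-3)$. A functional equation over it is accessible whenever each argument involves at most two of the roots. In $n$ variables, take any number of polynomials $q_i$ over $\C$, each of which either has degree at most~$2$ or defines a smooth hypersurface in $\P^n$ of even degree at most $2n$. The associated double covers are rational or Fano. So a functional equation is accessible whenever each argument is a rational function of $t_1,\dots,t_n$ and one of the $\sqrt{q_i}$.
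\end{example}

We turn to elliptic functions. A function $g$ on an elliptic curve $E$ over $\ol k$ is \emph{symmetric} if $g(a-x)=g(x)$ for some $a$ in $E(\ol k)$. With $\wp:E\to\P^1$ the quotient by $\pm1$, this means that $g$ is a rational function of $\wp(x-c)$ for some $c$. Every function of degree two is symmetric, because the two points in a fibre have a constant sum. A function on an Abelian variety is \emph{symmetric} if, over $\ol k$, it is the pullback of a symmetric function under a homomorphism to some elliptic curve.

\begin{theorem}\label{elliptic}
Let $F$ be the function field of an Abelian variety over $k$. Then every element of $Z_A(F/k)$ with symmetric arguments is accessible.
\end{theorem}

The elliptic curve, the homomorphism and the centre $c$ may all vary from one argument to the next.

\begin{example}
Take general points $t_1,\dots,t_6$ on a complex elliptic curve. For $e$ in $\{0,1\}^6$ put
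\begin{align*}
c_e&=e_1t_1+e_2t_2+e_3t_3+e_4t_4,\\
p_e&=e_1t_1+e_2t_2-e_3t_3-e_4t_4+e_5t_5,\\
q_e&=e_1t_1-e_2t_2+e_3t_3-e_4t_4+e_6t_6.
\end{align*}
Then
\[
\sum_e(-1)^{e_1+\dots+e_6}\,D\Bigl(\frac{\wp(x-c_e)-\wp(p_e)}{\wp(q_e)-\wp(p_e)}\Bigr)
\]
is independent of $x$. This follows from Lemma~\ref{divisors} and~\eqref{triangle}, because each of the six pairs $(c_e\pm p_e,c_e\pm q_e)$, $(c_e,p_e)$, $(c_e,q_e)$ is independent of one of the $e_i$. There are sixteen centres, and the terms with a given centre do not form a functional equation. By Theorem~\ref{elliptic} the equation is accessible, with integer coefficients.
\end{example}

The two theorems can be combined, for instance as follows.

\begin{corollary}\label{biquadratic}
Let $F$ be a finite extension of $k(t)$, and let $\a$ be in $Z_A(F/k)$. Suppose that each argument $f_j$ satisfies $Q_j(t,f_j)=0$ for a non-zero polynomial $Q_j$ over $k$ of degree at most two in each of its two variables. Then $\a$ is accessible.
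\end{corollary}

\section{The proofs}\label{proofs}

We first recall specialisation. A place $F\to\kappa\cup\{\infty\}$ induces a homomorphism
\begin{equation}\label{sp}
\Z[F^\flat]/R_{5,2}(F)\to\Z[\kappa^\flat]/R_{5,2}(\kappa).
\end{equation}
It maps $[f]$ to $[b]$ if $f$ has value $b$ in $\kappa^\flat$, and to $C$, $0$ or $-C$ if $f$ has value $0$, $1$ or $\infty$. Here $C=[c]+[1-c]$ is independent of $c$ in $\kappa^\flat$, and $3C=0$. This is checked in \cite[\S2]{dJ} for the evaluation of rational functions, by a computation that uses only that evaluation is a place. A regular local ring is dominated by a valuation ring of its fraction field with the same residue field, so evaluation at a point of a smooth variety extends to a place. In particular, if $\a-\a_0$ is in $AR_{5,2}(F)$ with $\a_0$ in $A[k^\flat]$, then $\a(P)-\a_0$ is in $AR_{5,2}(k)$ for $P$ as in Section~\ref{results}, so $\a-\a(P)$ is in $AR_{5,2}(F)$.

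We shall use the following results on an arbitrary field $F$ of characteristic zero. In them, $\Bt(F)=\ker(\partial:\Z[F^\flat]\to\twt F^*)/R_{5,2}(F)$, and $\ell$ is a prime.

\begin{enumerate}
\item[(K1)] There is a natural surjection $\Kind(F)\to\Bt(F)$ with torsion kernel (\cite[Theorem~5.2]{SuK3} and the proof of \cite[Proposition~3.4]{dJ}).
\item[(K2)] The cokernel of $\partial:\Z[F^\flat]\to\twt F^*$ is $K_2(F)$, which is torsion-free if $F$ is algebraically closed \cite[III.6]{Wei}.
\item[(K3)] Let $k$ be algebraically closed in $F$. Then $K_2(k)\to K_2(F)$ is injective. If $\zeta$ in $k$ is a primitive $\ell$-th root of unity and $\{u,\zeta\}=0$ in $K_2(F)$, then $u$ is in $k^*F^{*\ell}$ \cite[\S3]{SuK2}.
\item[(K4)] The $\ell$-torsion of $\Kind(F)$ is naturally $H^0(F,\mu_\ell^{\otimes2})$, and there is a natural exact sequence
\[
0\to\Kind(F)/\ell\to H^1(F,\mu_\ell^{\otimes2})\to K_2(F).
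\]
If $\mu_\ell\subset F$, the last map is, up to sign, the symbol on $F^*\otimes\mu_\ell$ \cite{Lev,MS}.
\item[(K5)] The group $H(F)=\Kind(F)\otimes\Q$ is naturally the higher Chow group $\CH^2(F,3)\otimes\Q$ \cite{BlCH}. Hence, by transfer, $H(F)=H(N)^{\Gal(N/F)}$ for a finite Galois extension $N/F$.
\end{enumerate}

Now let $F=k(X)$ again, put $M=F^*/k^*$, and let $\db:A[F^\flat]\to A\otimes\bigwedge^2M$ be induced by $\partial$. Its target is torsion-free, and one can test the vanishing of $\db(\a)$ on divisors, with rational coefficients. Unlike for projective space, tame symbols alone do not suffice for the next lemma, because the Picard group can have torsion.

\begin{lemma}\label{divisors}
For $\a$ in $A[F^\flat]$ the following are equivalent: \textup{(i)} $\db(\a)=0$; \textup{(ii)} $\a$ is in $Z_A(F/k)$; \textup{(iii)} $\partial(\a)=\partial(\a_0)$ for some $\a_0$ in $A[k^\flat]$.
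\end{lemma}

\begin{proof}
Only the implication from (i) to (iii) needs proof. Choose $u_i$ in $F^*$ that give a basis of $M$. We claim that the symbol map
\begin{equation}\label{symbol}
M\otimes k^*\to K_2(F)/K_2(k)
\end{equation}
is injective. If $\sum_iu_i\otimes c_i$ is in the kernel, then taking tame symbols gives $\prod_ic_i^{v(u_i)}=1$ for the valuation $v$ of every prime divisor on a smooth projective model. The divisors of the $u_i$ are linearly independent, so all $c_i$ are roots of unity. If the kernel is non-zero, it therefore contains an element of prime order $\ell$. This has the form $u\otimes\zeta$, with $\zeta$ in $k$ of order $\ell$ and $u$ not in $k^*F^{*\ell}$. By (K3), $\{u,\zeta\}$ comes from a torsion element of $K_2(k)$, so by (K2) it vanishes in $K_2(\ol kF)$. By (K3) again, $u$ is an $\ell$-th power in $\ol kF$. As $\Gal(\ol kF/F)=\Gal(\ol k/k)$, we get $F(u^{1/\ell})=k'F$ for a cyclic extension $k'/k$ of degree $\ell$. Kummer theory now puts $u$ in $k^*F^{*\ell}$, a contradiction. This proves the claim.

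The pairing $\tw$ is antisymmetric and $u\tw u=u\tw(-1)$. So $\twt F^*$ is generated by $\twt k^*$, the $u_i\tw c$ with $c$ in $k^*$, and the $u_i\tw u_j$ with $i<j$ for some ordering. If (i) holds, the coefficients of the $u_i\tw u_j$ in $\partial(\a)$ are zero. Then $\partial(\a)$ is the sum of some $\beta$ in $A\otimes\twt k^*$ and the image, under $u_i\otimes c\mapsto u_i\tw c$, of some $\gamma$ in $A\otimes M\otimes k^*$. Since $\partial(\a)$ vanishes in $A\otimes K_2(F)$ and $A$ is flat, the injectivity of~\eqref{symbol} gives $\gamma=0$. Then $\beta$ vanishes in $A\otimes K_2(k)$ by (K3), and (iii) follows from (K2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{analytic}]
In each of the three cases, the differential of the function is the image of $\partial(\a)$ under a homomorphism that kills $A\otimes\twt k^*$. Also, $D(\a-\ol\a)=2D(\a)$ on $X(\C)^+$. So the conditions are sufficient, and give local constancy.

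For necessity we use Ostrowski's argument for the independence of logarithms \cite{Ost}. Let $\K$ be $\C$ or $\C_p$, as appropriate. Let $u_1,\dots,u_r$ in $F^*$ give a basis of the subgroup $M'$ of $M$ generated by all $f_j$ and $1-f_j$, and, for the last part of the proposition, their conjugates. The given open set is Zariski dense in $X_\K$, so it contains a point $P$ at which all $u_i$ are units. Choose local parameters $z=(z_1,\dots,z_n)$ at $P$ in $\K(X)$, real ones if we work on a real locus, and put $l_i=\log(u_i/u_i(P))$ in $\K[[z]]$.

If $\dd g+\sum_ic_i\dlog u_i=0$ with $g$ in $\K(X)$ and $c_i$ in $\K$, then all $c_i$ are zero. Indeed, on a smooth projective model $\dd g$ has at most simple poles, so $g$ is constant, and we can take residues. It follows that $1,l_1,\dots,l_r$ are linearly independent over $\K(X)$. Otherwise, take a non-trivial relation $g+\sum_ig_il_i=0$ with the fewest non-zero $g_i$, one of them equal to $1$. Its partial derivatives are shorter relations, hence trivial. So the $g_i$ are constant and $\dd g+\sum_ig_i\dlog u_i=0$, which we have just excluded. These two facts show that the $\K$-linear map
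\[
\theta:u_i\otimes u_j\mapsto l_i\dlog u_j,
\]
from $\K\otimes M'\otimes M'$ to the 1-forms over the fraction field of $\K[[z]]$ modulo the rational 1-forms on $X_\K$, is injective.

Put $w=\sum_ja_j\otimes\bigl(f_j\otimes(1-f_j)-(1-f_j)\otimes f_j\bigr)$. In cases (2) and (3), the Taylor expansion at $P$ of $2\,\dd L(\a)$ or $2\,\dd D_p(\a)$ represents $\theta(w)$. In case (1), expand the $(1,0)$-part of $4i\,\dd D(\a)$ in $z$ and $\ol z$ and keep the terms free of $\ol z$; the result again represents $\theta(w)$. So $w=0$. As $M'$ is free and $A\subseteq\K$, this gives $\db(\a)=0$, and Lemma~\ref{divisors} applies.

On $X(\C)^+$ we have, with $g=1-f$,
\[
4i\,\dd D(f)=\log(f\ol f)\dlog(g/\ol g)-\log(g\ol g)\dlog(f/\ol f).
\]
So if $\iota$ is the involution of $M'$, extended $\C$-linearly, then the injectivity of $\theta$ shows that $(1+\iota)\otimes(1-\iota)$ kills $w$. As $w$ is antisymmetric, so does $(1-\iota)\otimes(1+\iota)$. Adding the two gives $w=(\iota\otimes\iota)w$, hence $\db(\a-\ol\a)=0$.
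\end{proof}

For $N$ finitely generated over $k$, let $G(N)$ be the cokernel of $H(k_N)\to H(N)$. If $N/N'$ is a finite Galois extension of such fields with group $\Gamma$, then $k_N^\Gamma=k_{N'}$. Taking $\Gamma$-invariants is exact on $\Q[\Gamma]$-modules, so (K5) gives
\begin{equation}\label{descent}
G(N')\simeq G(N)^\Gamma.
\end{equation}
In particular, $G(N')\to G(N)$ is injective for every finite extension $N/N'$.

\begin{proof}[Proof of Theorem~\ref{obstruction}]
By Lemma~\ref{divisors}, $Z_A(F/k)$ is the sum of $A[k^\flat]$ and the kernel of $\partial$. Since $A$ is flat and $\twt k^*$ injects into $\twt F^*$, the left-hand side in the theorem is therefore $A\otimes\operatorname{coker}(\Bt(k)\to\Bt(F))$.

The cokernel of $\Kind(k)\to\Kind(F)$ is uniquely divisible. This is a known consequence of \cite{Lev,MS}, and we recall why. It suffices that the map is bijective on $\ell$-torsion and modulo $\ell$, for each $\ell$. The first is clear from (K4). For the second we compare the kernels in (K4) for $k$ and $F$. These kernels satisfy Galois descent in degree prime to $\ell$, so we may adjoin $\mu_\ell$. Then $k^*\otimes\mu_\ell$ injects into $F^*\otimes\mu_\ell$, and the kernels agree by (K3).

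By (K1), this cokernel maps onto $\operatorname{coker}(\Bt(k)\to\Bt(F))$ with torsion kernel. Being uniquely divisible, it maps isomorphically, and it equals $G(F)$. The last assertion follows from the injectivity of $G(F)\to G(N)$.
\end{proof}

Thus $\a$ in $Z_A(F/k)$ is accessible if and only if its class in $A\otimes G(F)$ is zero. Expanding the coefficients in a $\Q$-basis of $A\otimes\Q$, \emph{we may and shall assume that $A=\Q$ in the remaining proofs}. By~\eqref{descent} and passage to the limit we may also replace $k$ by $\ol k$ and $F$ by $\ol kF$ when convenient.

\begin{lemma}\label{chow}
If $N$ is $\CH_0$-trivial, then $G(N)=0$.
\end{lemma}

\begin{proof}
We follow the method of \cite{BS}, and use higher Chow groups with rational coefficients. We may assume that $k=k_N$ is algebraically closed. Let $Y$ be a smooth projective model. For a reduced divisor $S$ on $Y$ we have $\CH^1(S,2)=0$: this holds on its smooth locus, the singular locus contributes only higher Chow groups $\CH^i(-,2)=0$ with $i\le 0$, and we can apply localisation \cite{BlCH}. Using localisation once more, any $\xi$ in $H(N)$ extends to $\xi_Y$ in $\CH^2(Y,3)$.

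Multiplying by the pullback of $\xi_Y$ to $Y_N$ and pushing forward gives a homomorphism $\CH_0(Y_N)\to H(N)$. It sends a point of $Y(N)$ to the pullback of $\xi_Y$ along that point. So the generic point $\eta$ goes to $\xi$, and a point $y$ of $Y(k)$ goes into the image of $H(k)$. The cycle $[\eta]-[y]$ is zero over $\ol N$ by assumption, hence over $N$ by transfer. Therefore $\xi$ comes from $H(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{galois}]
The first statement follows from the second with $\a_j=a_j[f_j]$. Choose a finite Galois extension $N/K$, with group $\Gamma$, that contains $F$, the $K_j$ and the arguments of the $\a_j$. Put $\Gamma_j=\Gal(N/K_j)$, and let $V\subseteq\Q[N^\flat]$ be the $\Q[\Gamma]$-module generated by the $\a_j$.

In an irreducible quotient of $V$, some $\a_j$ has non-zero image, and this image is fixed by $\Gamma_j$. Since $\Q[\Gamma]$ is semisimple, every non-zero subquotient of $V$ thus has a non-zero vector fixed by one of the $\Gamma_j$.

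Now $\Q[\Gamma]\a$ is contained in both $V$ and $Z_\Q(N/k_N)$. Its image under the equivariant map $Z_\Q(N/k_N)\to G(N)$ is a subquotient of $V$. But $G(N)^{\Gamma_j}=G(K_j)=0$ for all $j$, by~\eqref{descent} and Lemma~\ref{chow}. So this image is zero. As $G(F)$ injects into $G(N)$, the class of $\a$ in $G(F)$ is zero.
\end{proof}

For Theorem~\ref{elliptic} we need a result about group rings. For an Abelian group $T$, let $\pi_1,\dots,\pi_6:T^3\to T^2$ be the homomorphisms that map $(c,p,q)$ to
\[
(c+p,c+q),\quad(c+p,c-q),\quad(c-p,c+q),\quad(c-p,c-q),\quad(c,p),\quad(c,q).
\]
Let $J(T)\subseteq\Q[T^3]$ be the intersection of the kernels of the six induced ring homomorphisms $\Q[T^3]\to\Q[T^2]$. A homomorphism $\varphi:T'\to T$ induces a ring homomorphism $\varphi_*:\Q[T'^3]\to\Q[T^3]$, which maps $J(T')$ to $J(T)$.

\begin{lemma}\label{generation}
The ideal $J(T)$ is generated by the $\varphi_*J(\Z^3)$ for $\varphi$ in $\Hom(\Z^3,T)$. As a vector space, it is spanned by the $\psi_*J(\Z^6)$ for $\psi$ in $\Hom(\Z^6,T)$.
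\end{lemma}

\begin{proof}
The second statement follows from the first. Indeed, for $h$ in $J(\Z^3)$ we have $[(c,p,q)]\cdot\varphi_*(h)=\psi_*([(e_4,e_5,e_6)]\cdot h)$, where $\psi$ extends $\varphi$ by mapping the last three basis vectors $e_4,e_5,e_6$ to $c,p,q$.

For the first statement we may assume that $T$ is finitely generated, and extend scalars to $\C$. Let $J'\subseteq J(T)$ be the ideal generated by the $\varphi_*J(\Z^3)$. It suffices to show that the two have the same completion at each maximal ideal of $\C[T^3]$, that is, at each character $\chi:T^3\to\C^*$.

Write $T^3=T\otimes\Z^3$. Each $\pi_i$ comes from a surjection $\Z^3\to\Z^2$, with kernel $\Z\lambda_i$, say. So the kernel of $\pi_i$ on $\C[T^3]$ is generated by the $[t\otimes\lambda_i]-1$ for $t$ in $T$. Put $\chi_i(t)=\chi(t\otimes\lambda_i)$, let $S$ be the set of $i$ with $\chi_i=1$, and let $V=T\otimes\C$. The map $[g]\mapsto\chi(g)\exp(g)$ identifies the completion of $\C[T^3]$ at $\chi$ with that of $\Sym(V\otimes\C^3)$ at the origin. The kernel of $\pi_i$ becomes the unit ideal if $i$ is not in $S$, and the ideal generated by $V\otimes\lambda_i$ if it is. Completion is flat, so the completion of $J(T)$ is generated by the homogeneous ideal
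\[
\mathfrak a(V)=\bigcap_{i\in S}\,(V\otimes\lambda_i)\cdot\Sym(V\otimes\C^3).
\]
With $S$ fixed, this formula defines a functor of the vector space $V$.

Call $\varphi:\Z^3\to T$ \emph{good} if $\chi_i\circ\varphi\ne1$ for all $i$ not in $S$. Then the pullback of $\chi$ along $\varphi$ gives the same set $S$. Applying the above description to $\Z^3$, we see that the completion of $J'$ contains $\varphi_*\mathfrak a(\C^3)$ for every good $\varphi$.

The good $\varphi$ are Zariski dense in $\Hom(\C^3,V)$. To see this, choose for each $i$ not in $S$ a proper subgroup $T_i$ of finite index in $T$ that contains $\ker(\chi_i)$. In $\Hom(\Z^3,T)$ the subgroups $\Hom(\Z^3,T_i)$ have index at least $8$, and there are at most six of them. So some $\varphi$ lies in none of them. Its coset modulo $\Hom(\Z^3,\bigcap_iT_i)$ consists of good elements and is Zariski dense. For homogeneous $h$ in $\mathfrak a(\C^3)$, the element $\varphi_*(h)$ depends polynomially on $\varphi$. Hence the completion of $J'$ contains $\varphi_*\mathfrak a(\C^3)$ for \emph{every} linear map $\varphi:\C^3\to V$.

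It remains to show that these subspaces span $\mathfrak a(V)$. If $\dim V\le3$ this holds because $V$ is a retract of $\C^3$. Otherwise choose a basis of $V$, and let $V_3$ be spanned by its first three vectors. By Cauchy's formula, the highest weights of the $\mathrm{GL}(V)$-module $\Sym(V\otimes\C^3)$ are partitions with at most three parts. So the highest weight vectors of the submodule $\mathfrak a(V)$ lie in $\Sym(V_3\otimes\C^3)$. Applying a retraction $V\to V_3$ shows that they lie in $\mathfrak a(V_3)$. Their translates under $\mathrm{GL}(V)$ span $\mathfrak a(V)$, which finishes the proof.
\end{proof}

For a field $N$, put $\pp_\Q(N)=\Q[N^\flat]/\Q R_{5,2}(N)$. For distinct $z_0,\dots,z_3$ in $\P^1(N)$, let $\{z_0,z_1,z_2,z_3\}$ be the class of $[g(z_0)]$, where $g$ is the M\"obius transformation that maps $z_1,z_2,z_3$ to $0,1,\infty$. If the points are not distinct, let it be zero. This symbol is alternating and invariant under $\mathrm{PGL}_2(N)$, and the 5-term relation takes the familiar form
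\begin{equation}\label{cocycle}
\sum_{i=0}^4(-1)^i\{z_0,\dots,\widehat{z_i},\dots,z_4\}=0
\end{equation}
for any five points. The symbol commutes with~\eqref{sp} if at least three of the four specialised points are distinct: we may take these to be the last three, and then $g$ is invertible over the valuation ring.

Let $E$ be an elliptic curve over any field $k$, let $F=k(E)$ and $T=E(k)$, and let $x$ in $E(F)$ be the generic point. The fibre of $\wp(x-c)$ over $\wp(p)$ is the divisor $\Delta_{c,p}=[c+p]+[c-p]$. Therefore, in $\bigwedge^2\Q[T]$,
\begin{equation}\label{triangle}
\db\{\wp(x-c),\wp(p),\wp(q),\wp(r)\}=\Delta_{c,p}\wedge\Delta_{c,q}+\Delta_{c,q}\wedge\Delta_{c,r}+\Delta_{c,r}\wedge\Delta_{c,p}
\end{equation}
for all $c,p,q,r$ in $T$; both sides are zero if two of $\wp(p),\wp(q),\wp(r)$ coincide. For $y$ in $T$ we define a linear map
\[
s_y:\Q[T^3]\to\pp_\Q(F),\qquad[(c,p,q)]\mapsto\{\wp(x-c),\wp(y-c),\wp(p),\wp(q)\}.
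\]
By~\eqref{triangle}, $\db s_y$ maps $[(c,p,q)]$ to
\[
\Delta_{c,y-c}\wedge\Delta_{c,p}+\Delta_{c,p}\wedge\Delta_{c,q}+\Delta_{c,q}\wedge\Delta_{c,y-c}.
\]
The outer terms factor through $\pi_5$ and $\pi_6$. The middle term is a sum of four terms that factor through $\pi_1,\dots,\pi_4$. Hence
\begin{equation}\label{closed}
\db s_y(J(T))=0.
\end{equation}

\begin{lemma}\label{nine}
Let $h$ be in $J(\Z^6)$ and $\psi$ in $\Hom(\Z^6,T)$. Then $s_y(\psi_*h)=0$ for all but finitely many $y$ in $T$.
\end{lemma}

\begin{proof}
Let $U$ be the variety over $\Q$ of tuples $(\mathcal C,P_0,\dots,P_8)$, with $\mathcal C$ a smooth plane cubic and the $P_i$ points on it, not necessarily distinct. As a fibre power of the universal smooth cubic, it is smooth and geometrically irreducible. Nine general points of the plane lie on a unique cubic, which is smooth. So $U$ is birational to $(\P^2)^9$, and $\Phi=\Q(U)$ is purely transcendental over $\Q$.

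Let $\Phi'\subset\Phi$ be the function field of the variety obtained by omitting $P_8$. The generic cubic $\mathcal C$ is an elliptic curve over $\Phi'$ with origin $P_0$, function field $\Phi$ and generic point $P_8$. Let $\Psi:\Z^6\to\mathcal C(\Phi')$ map $e_i$ to $P_i$, and put
\[
\xi=s_{P_7}(\Psi_*h)\quad\text{in }\pp_\Q(\Phi).
\]
By~\eqref{closed} and Lemma~\ref{divisors}, $\xi$ is represented by an element of $Z_\Q(\Phi/\Phi')$. The map $H(\Q)\to H(\Phi)$ is onto by Lemma~\ref{chow}, hence so is $H(\Phi')\to H(\Phi)$. By Theorem~\ref{obstruction}, $\xi$ comes from some $\xi'$ in $\pp_\Q(\Phi')$.

We recover $\xi'$ by specialising at the $\Phi'$-rational point $P_8=P_7$. Consider a term $\{\wp(P_8-c),\wp(P_7-c),\wp(p),\wp(q)\}$ of $\xi$. It is zero if $\wp(p)=\wp(q)$. Otherwise its last three entries are distinct, because $P_7$ is not in the image of $\Psi$, and it specialises to zero because its first two entries become equal. So $\xi'=0$ and $\xi=0$.

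Now embed $E$ as a plane cubic. Then $(E,0,\psi(e_1),\dots,\psi(e_6),y,x)$ is a point of $U(F)$, and evaluation at it extends to a place $\Phi\to F\cup\{\infty\}$. Over the local ring of $U$ at this point, the universal cubic with its section $P_0$ is an elliptic curve and has a Weierstrass equation. So the group law and a suitable choice of $\wp$ commute with the place. (The choice of $\wp$ does not affect the symbols.) Exclude the finitely many $y$ of the form $c\pm p$ or $c\pm q$, with $(c,p,q)$ the image under $\psi$ of an element in the support of $h$. For the other $y$ and all those triples, the points $\wp(x-c)$, $\wp(y-c)$ and $\wp(p)$ are distinct. So $\xi$ specialises term by term to $s_y(\psi_*h)$, which is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
We may assume that $k$ is algebraically closed. First let the Abelian variety be an elliptic curve $E$, with notation as above. We write $\equiv$ for equality in $\pp_\Q(F)$ modulo the image of $\pp_\Q(k)$, and must prove that $\a\equiv0$.

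An argument $f$ of $\a$ lies in $k(t)$, where $t=\wp(x-c)$ for some $c$ in $T$. The images under $\db$ of the $\{t,z_1,z_2,z_3\}$, with $z_i$ in $\P^1(k)$, are the elements $([z_1]-[z_3])\wedge([z_2]-[z_3])$. They span the exterior square of the space of divisors of degree zero on $\P^1$. As $G(k(t))=0$, Lemma~\ref{divisors} and Theorem~\ref{obstruction} show that $[f]$ is congruent to a linear combination of such symbols (cf.~\cite{DP}). Writing $(z_1,z_2,z_3)=(\wp(p),\wp(q),\wp(r))$ and using~\eqref{cocycle} with the additional point $\wp(y-c)$, we get
\[
\{t,z_1,z_2,z_3\}\equiv s_y\bigl([(c,p,q)]+[(c,q,r)]+[(c,r,p)]\bigr).
\]
So there is a linear combination $\omega_0=\sum_in_i[(c_i,p_i,q_i)]$ of such three-term sums with $\a\equiv s_y(\omega_0)$ for all $y$ in $T$. By~\eqref{triangle},
\begin{equation}\label{wedge}
\sum_in_i\,\Delta_{c_i,p_i}\wedge\Delta_{c_i,q_i}=\db(\a)=0.
\end{equation}
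Put
\[
\omega=\frac18\sum_in_i\sum_{\epsilon,\epsilon'=\pm1}\bigl([(c_i,\epsilon p_i,\epsilon'q_i)]-[(c_i,\epsilon q_i,\epsilon'p_i)]\bigr).
\]
Then $s_y(\omega)=s_y(\omega_0)$, since $\wp$ is even and the symbol is alternating.

We check that $\omega$ is in $J(T)$. Identify $\Q[T^2]$ with $\Q[T]\otimes\Q[T]$. Each of $\pi_1,\dots,\pi_4$ maps $\omega$ to
\[
\frac18\sum_in_i\,(\Delta_{c_i,p_i}\otimes\Delta_{c_i,q_i}-\Delta_{c_i,q_i}\otimes\Delta_{c_i,p_i}),
\]
which is zero by~\eqref{wedge}. Also,
\[
\pi_5(\omega)=-\pi_6(\omega)=\frac14\sum_in_i\,[c_i]\otimes([p_i]+[-p_i]-[q_i]-[-q_i]),
\]
and here each three-term sum contributes zero.

By Lemma~\ref{generation}, $\omega$ is a finite sum of elements $\psi_*h$ with $h$ in $J(\Z^6)$. As $T$ is infinite, Lemma~\ref{nine} gives a $y$ with $s_y(\omega)=0$. Hence $\a\equiv0$.

Now let $X$ be any Abelian variety. We discard constant arguments. Every other argument is pulled back along a surjective homomorphism to an elliptic curve; let $B$ be the identity component of its kernel. Then the argument comes from a symmetric function on the elliptic curve $X/B$, because an isogeny is surjective on $k$-points. Group the terms accordingly as $\a=\sum_B\a_B$. The divisors that occur in $\db(\a_B)$ are combinations of translates of $B$, and different $B$ have no translate in common. So the $\db(\a_B)$ lie in independent subspaces of $\bigwedge^2(\Div(X)\otimes\Q)$, and each is zero. Pullback of divisors from $X/B$ is injective, so $\a_B$ is in $Z_\Q(k(X/B)/k)$. It is accessible by the first part.
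\end{proof}

\begin{proof}[Proof of Corollary~\ref{biquadratic}]
We may assume that $k$ is algebraically closed and, by Lemma~\ref{divisors}, that the $f_j$ generate $F$ over $k(t)$. Then $F/k(t)$ is Galois with group $\Gamma$ of exponent at most two. Write $\a=\sum_\chi\a_\chi$ according to the characters of $\Gamma$. Each $\a_\chi$ is in $Z_\Q(F/k)$. The component of the trivial character is accessible by Theorem~\ref{galois}.

Let $\chi\ne1$. The $\chi$-component of $[f_j]$ is zero unless the stabiliser of $f_j$ is contained in $\ker(\chi)$. In that case $k(t,f_j)$ is the quadratic extension $F_\chi$ of $k(t)$ fixed by $\ker(\chi)$. So if $\a_\chi\ne0$, then $F_\chi$ is the function field of a curve of bidegree at most $(2,2)$ in $\P^1\times\P^1$, and the arguments of $\a_\chi$ are functions of degree at most two on it. The genus is $0$ or $1$, and Theorem~\ref{galois} or Theorem~\ref{elliptic} applies.
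\end{proof}

\begin{remark}\label{limits}
The open part of the rigidity conjecture in characteristic zero is the surjectivity of $\Kind(F_0)\to\Kind(F)$, with $F_0$ the algebraic closure of $\Q$ in $F$. If this holds, then by Theorem~\ref{obstruction} all functional equations on all varieties are accessible. Conversely, every finitely generated field $F$ of characteristic zero is the function field of a geometrically irreducible variety over $F_0$, and $F_0$ embeds in $\C$. So by Proposition~\ref{analytic}, Theorem~\ref{obstruction} and passage to the limit, the conjecture follows if all functional equations of $D$ with integer coefficients are accessible.

For an elliptic curve $E$ over an algebraically closed field $k$, Bolbachan \cite{Bol} proved that $\Z[k(E)^\flat]$ is generated by the functions of degree at most three, modulo 5-term relations. Theorem~\ref{elliptic} covers degree at most two. Extending it to degree three would be equivalent to the surjectivity of $\Kind(k)\to\Kind(k(E))$. Our proof does not reach that case, because the fibres of a function of degree three are not determined by the group law alone.
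\end{remark}

\end{document}
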